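\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[]{Wasserstein Distance, Eigenfunctions \\and the First Bessel Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $-\Delta \phi = \lambda \phi$ on a closed $n$-dimensional manifold. We study how far the positive part of $\phi$ has to travel to fill the negative part. Steinerberger conjectured that this distance is comparable to $\lambda^{-1/2}$. Mukherjee recently proved the upper bound $W_{\infty} \leq (2j+o(1))\lambda^{-1/2}$, where $j$ is the first positive zero of $J_{n/2-1}$. In all sufficiently high dimensions we obtain the optimal estimate
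$$ W_{\infty}(\phi^+dx, \phi^- dx) \leq \frac{j}{\sqrt{\lambda}} + O(\lambda^{-3/2}),$$
in the form of a comparison theorem that is an equality for zonal harmonics on the sphere. In every dimension we replace $2j$ by a smaller explicit constant. That argument needs only a lower Ricci bound and proves the conjectured upper bound on compact $\RCD(K,N)$ spaces. On $\RCD(K,\infty)$ spaces the conjecture turns out to be false.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{The problem.} Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n \geq 2$ and let $\phi \not\equiv 0$ be a real solution of $-\Delta \phi = \lambda \phi$ with $\lambda > 0$. The functions $\phi^{\pm} = \max\{\pm \phi, 0\}$ have the same integral $m = \|\phi\|_{L^1}/2$, so
$$ \nu_{\pm} = m^{-1} \phi^{\pm} dx$$
are probability measures. Their Wasserstein distance $W_p(\nu_+, \nu_-)$, for $1 \leq p \leq \infty$, is the infimum of $\|d(x,y)\|_{L^p(\pi)}$ over all couplings $\pi$ of $\nu_+$ and $\nu_-$. It is nondecreasing in $p$, and $W_{\infty} \leq r$ means that the transport can be arranged so that no mass travels farther than $r$. Without normalization, $W_p(\phi^+dx, \phi^-dx) = m^{1/p}\, W_p(\nu_+, \nu_-)$.

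Steinerberger \cite[Theorem 5]{stein} used the heat equation to prove $W_p(\nu_+, \nu_-) \lesssim_{p,M} \sqrt{\log \lambda/\lambda}$ for $p<\infty$ and conjectured that
\begin{equation} \label{conj}
W_p(\nu_+, \nu_-) \sim_{p,M} \lambda^{-1/2}.
\end{equation}

\subsection{Earlier work.} Carroll, Massaneda \& Ortega-Cerd\`a \cite{cmo} removed the logarithm for $p=1$. The lower bound in \eqref{conj} is due to De Ponti \& Farinelli \cite{dpf} and to Mukherjee \cite{muk}. The upper bound for all $p \leq \infty$ was obtained in the November 2026 version of \cite{muk}. If $j$ denotes the first positive zero of the Bessel function $J_{n/2-1}$, then \cite[Theorem 1.1]{muk} states that, for large $\lambda$,
\begin{equation} \label{mukh}
W_{\infty}(\nu_+, \nu_-) \leq \frac{2j}{\sqrt{\lambda}} + O_M(\lambda^{-3/2}).
\end{equation}
It is also shown there that each of $\nu_{\pm}$ can be moved onto a common measure on the nodal set within distance $(j+o(1))/\sqrt{\lambda}$, and that this is sharp. For the distance between the two signs, however, zonal harmonics give only half of the right-hand side of \eqref{mukh}.

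The problem also makes sense on $\RCD(K,N)$ spaces, the metric measure spaces with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense. There, Cavalletti \& Farinelli \cite{cf} proved the upper bound with the logarithm for $p=1$ and $N<\infty$. The lower bound of \cite{dpf} holds even for $N = \infty$, and the upper bound on $\RCD(K,\infty)$ spaces is left open in \cite{dpf} for every $p$.

\subsection{The optimal constant.} Given $K \in \mathbb{R}$ and $1 < N < \infty$, put $k = K/(N-1)$ and let $s$ solve $s'' + ks = 0$ with $s(0) = 0$, $s'(0) = 1$. Let $F$ be the solution of
\begin{equation} \label{ode}
F'' + (N-1) \frac{s'}{s} F' + \lambda F = 0, \qquad F(0) = 1, \quad F'(0) = 0,
\end{equation}
and let $R = R(K,N,\lambda)$ be its first zero. For $N=n$, this is the radius of the ball with first Dirichlet eigenvalue $\lambda$ in the model space of constant curvature $k$. We have $R = j/\sqrt{\lambda}$ for $K=0$, and $R = j/\sqrt{\lambda} + O(\lambda^{-3/2})$ as $\lambda \to \infty$ in general.

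\begin{theorem} \label{sharp}
Let $M$ be a closed connected manifold of dimension $n \geq 4000$ with $\Ric \geq K$. There is $\lambda_0 = \lambda_0(M,K)$ such that every eigenfunction with $\lambda \geq \lambda_0$ satisfies
$$ W_{\infty}(\nu_+, \nu_-) \leq R(K,n,\lambda) = \frac{j}{\sqrt{\lambda}} + O(\lambda^{-3/2}).$$
Equality holds for the zonal harmonics on the unit sphere $\mathbb{S}^n$, with $K = n-1$.
\end{theorem}

Cheng's comparison theorem \cite{cheng} implies that every point is within distance $R$ of the nodal set. Theorem \ref{sharp} says that this radius is already enough to move all of $\phi^+$ onto $\phi^-$. We have not tried to optimize the number $4000$, but the proof does rely on the dimension being large.

\subsection{Every dimension.} The second result is weaker but has no restriction on the dimension, and it uses no smoothness. We assume that $R$ is finite. This is automatic for an eigenvalue of an $\RCD(K,N)$ space with $K \geq 0$ (for $K>0$ by the Lichnerowicz inequality \cite{lv}), and for $K<0$ it means $\lambda > (N-1)|K|/4$. The function $F$ decreases from $1$ to $0$ on $[0,R]$, and we write $T:[0,1] \to [0,R]$ for its inverse.

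\begin{theorem} \label{rcd}
Let $X$ be a compact $\RCD(K,N)$ space with $1<N<\infty$, for instance a closed manifold of dimension $N$ with $\Ric \geq K$. If $-\Delta \phi = \lambda \phi$ with $\lambda>0$ and $R < \infty$, then
$$ W_p(\nu_+, \nu_-) \leq \big\| T(u) + T(1-u) \big\|_{L^p([0,1], du)} \qquad \mbox{for all}~1 \leq p \leq \infty.$$
\end{theorem}

The right-hand side is less than $2R$. For the bounded range of small eigenvalues we can use the diameter instead, so $W_{\infty} \lesssim_{K,N,\diam X} \lambda^{-1/2}$ for all eigenfunctions. Together with \cite{dpf}, this proves \eqref{conj} on every compact $\RCD(K,N)$ space.

For $K=0$ and $N=n$, the bound for $p=\infty$ is $r_n/\sqrt{\lambda}$, where
$$ r_n = \max\big\{ t+t' : 0 \leq t,t' \leq j,~ F_n(t) + F_n(t') = 1\big\}, \qquad F_n(t) = \Gamma\left(\frac n2\right) \left(\frac 2t\right)^{\frac n2-1} J_{\frac n2-1}(t).$$
For other $K$ it is $(r_n+o(1))/\sqrt{\lambda}$. Since $r_n < 2j$, this improves \eqref{mukh} in every dimension. The numerical values in the lowest dimensions are as follows.
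\begin{center}
\begin{tabular}{c|ccc}
 & lower bound $j$ & $r_n$ & previous bound $2j$ \\ \hline
$n=2$ & 2.40 & 3.04 & 4.81 \\
$n=3$ & 3.14 & 3.79 & 6.28
\end{tabular}
\end{center}
We show in \S 4 that $r_n \leq j + 8n^2 e^{-n/40}$ for $n \geq 4000$. Under $\Ric \geq 0$ alone, the constant of Theorem \ref{sharp} is therefore correct up to an exponentially small error, for all eigenvalues. At the other extreme, the proof of Theorem \ref{rcd} applies on the circle with $N=1$ and $F(t) = \cos(\sqrt{\lambda} t)$, and there it gives the exact value of $W_p$ for every $p$. In particular the best constant for $W_\infty$ on the circle is $2\pi/3$, which is larger than $j = \pi/2$. We were not able to determine the best constant in the dimensions in between.

\begin{quote}
\textbf{Open Problem.} Does Theorem \ref{sharp} hold for all $n \geq 2$? Does it hold for all eigenvalues, on every compact $\RCD(K,n)$ space?
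\end{quote}

\subsection{Infinite dimension.} The bound on the dimension in Theorem \ref{rcd} cannot be dropped. This answers the question of De Ponti \& Farinelli in the negative for every $p$.

\begin{theorem} \label{counter}
There is an $\RCD(-1,\infty)$ probability space with finite second moment that has bounded eigenfunctions $\phi_i$ with eigenvalues $\lambda_i \to \infty$ for which $W_1(\nu_+, \nu_-) \to \infty$.
\end{theorem}

The example uses negative curvature. We do not know what happens for finite $p$ on $\RCD(0,\infty)$ spaces.

\subsection{Organization.} In \S 2 we reduce transport estimates to the construction of subsolutions. Theorems \ref{sharp}, \ref{rcd} and \ref{counter} are proved in \S 3, \S 4 and \S 5, respectively. We write $B(x,r)$ for open balls, $d_x$ for the distance to a point, $d_A$ for the distance to a set and $dx$ for the reference measure. In \S 2--\S 4 all distances are multiplied by $\sqrt{\lambda}$, so that $\lambda = 1$ and $k$ is replaced by $k/\lambda$.

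\section{Subsolutions and the Nodal Measure}

\subsection{Maxima of subsolutions.} Let $X$ be a compact $\RCD(K,N)$ space. Besides the usual first order calculus, we need two facts, both classical on manifolds. Eigenfunctions are Lipschitz (see \cite{ahpt, jiang}), and the Laplacian comparison
\begin{equation} \label{lap}
\Delta d_x^2 \leq 2 + 2(N-1)\, d_x \frac{s'(d_x)}{s(d_x)}
\end{equation}
holds in the sense of distributions \cite[Corollary 5.15]{gigli}. Put $\LL = \Delta + 1$ and
$$ \EE(v, \psi) = \int_X (v \psi - \nabla v \cdot \nabla \psi)\, dx.$$
For a Lipschitz function $v$, we say that $\LL v \geq h$ on an open set if $\EE(v,\psi) \geq \int h \psi\, dx$ for all Lipschitz $\psi \geq 0$ with compact support in that set. This is a local property. The following lemma is a form of Kato's inequality.

\begin{lemma} \label{max}
Let $\kappa \geq 0$, and let $(v_i)$ be a uniformly bounded, uniformly Lipschitz family with $\LL v_i \geq \kappa v_i^2$ on an open set. Then $v = \sup_i v_i$ satisfies $\LL v \geq \kappa v^2$ there.
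\end{lemma}
\begin{proof} Consider first two functions, and let $\chi = \min\{1, (v_1-v_2)^+/\varepsilon\}$. Test the inequality for $v_1$ with $\chi \psi$, test the one for $v_2$ with $(1-\chi)\psi$, and add. The terms containing $\nabla \chi$ contribute $-\int \psi \nabla \chi \cdot \nabla (v_1-v_2)\,dx \leq 0$ to the left-hand side and can be dropped. Letting $\varepsilon \to 0$ gives the claim for $\max\{v_1,v_2\}$. In general, $v$ is a locally uniform limit of maxima over finite subfamilies, and their gradients converge weakly in $L^2_{\mathrm{loc}}$.
\end{proof}

\subsection{The nodal measure.} The two signs of $\phi$ are linked through a single measure.

\begin{lemma} \label{nodal}
There is a measure $\sigma \geq 0$ of total mass $m$ with the following property. If $v$ is Lipschitz, $\LL v \geq \kappa v^2$ on $X$ for some $\kappa \geq 0$, and $v = 1$ on an open set $O$, then for both signs
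$$ \int_O \phi^{\pm} dx + \kappa \int_{X \setminus O} v^2 \phi^{\pm} dx \leq \int_X v \,d\sigma.$$
\end{lemma}
\begin{proof} Lemma \ref{max} gives $\LL \phi^{\pm} \geq 0$, and $\LL \phi^+ = \LL \phi^-$ because $\LL \phi = 0$. By the Riesz theorem there is a measure $\sigma \geq 0$ with $\EE(\phi^{\pm}, \psi) = \int \psi \,d\sigma$ for all Lipschitz $\psi$. Taking $\psi = 1$ shows that its mass is $m$. In the same way $\EE(v, \cdot)$ is given by a measure $\mu \geq \kappa v^2 dx$, and $\mu = dx$ on $O$. It remains to note that $\int \phi^{\pm} d\mu = \EE(v, \phi^{\pm}) = \int v \,d\sigma$.
\end{proof}

On a manifold, $\sigma$ is $|\nabla \phi|$ times the surface measure of the nodal set, and the identity defining it goes back to Dong \cite{dong} and Sogge \& Zelditch \cite{sz}. The idea of testing this identity against ground states of balls to obtain transport estimates appears in Mukherjee \cite[\S 3.4]{muk}, for the transport from $\nu_{\pm}$ to $\sigma/m$. We use the following weighted version.

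Write $F(t) = f(t^2)$, where $f$ is smooth with $f' < 0$ on a neighborhood of $[0,R^2]$. The chain rule, \eqref{ode} and \eqref{lap} give $\LL F(d_x) \geq 0$ on a ball slightly larger than $B(x,R)$. Let $F_+$ be equal to $F$ on $[0,R]$ and to $0$ beyond $R$. By Lemma \ref{max}, $\LL F_+(d_x) \geq 0$ on $X$. The same then holds for $F_+(d_A) = \sup_{x \in A} F_+(d_x)$. Lemma \ref{nodal} yields, for every nonempty open set $A$,
\begin{equation} \label{basic}
\int_A \phi^{\pm} dx \leq \int_X F_+(d_A) \,d\sigma.
\end{equation}

\section{Proof of Theorem \ref{sharp}}

\subsection{The idea.} We have to show that $\nu_+(A) + \nu_-(C) \leq 1$ whenever $d(A,C) \geq R$. This would follow from \eqref{basic} if $F(t) + F(R-t) \leq 1$. That inequality fails for small $t$, because $F$ is flat at $0$ and has nonzero slope at $R$. We therefore need test functions that vanish quadratically at distance $R$ from $A$.

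The gain comes from pairs of points. If $A$ contains two points at distance $2\ell$, we can build a subsolution that vanishes a little before distance $R$ from them, by a margin that is quadratic in $\ell$. In high dimensions $F'(R)$ is exponentially small, so this margin suffices once $\ell$ exceeds a fixed negative power of $n$. The parts of $A$ without such a pair are tiny isolated clusters. Their volume is of order $\ell^n$, and a subsolution of height $\ell^2$ takes care of them.

We fix $N = n \geq 4000$ and
$$ \gamma = e^{-4n}, \qquad \eta = e^{-n/40}, \qquad \kappa = \frac{\gamma}{8n^4}.$$
The size of $n$ is used mainly through the inequalities
\begin{equation} \label{num}
\left(\frac{6}{n}\right)^n \leq \frac{\gamma}{2n^4}, \qquad 16 n^8 \left(\frac{16}{n}\right)^n \leq \kappa, \qquad 16 n^{11} \eta \leq 1.
\end{equation}
After rescaling, $k$ and the sectional curvatures are $O(1/\lambda)$, and the injectivity radius tends to infinity. We take $\lambda_0$ so large that Lemma \ref{profile} below applies and that, for every $y \in M$:
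\begin{enumerate}
\item[(G1)] the injectivity radius exceeds $4n$, and $(d_y^2)'' \geq 4/3$ along unit speed geodesics in $B(y,2n)$;
\item[(G2)] in polar coordinates at $y$, the volume element $t^{n-1} J\, dt\, d\theta$ satisfies $|\partial_t \log J| \leq t$ for $t \leq 1$, and $\Delta d_y^2 \leq 3n$ on $B(y,1)$;
\item[(G3)] $s' > 0$ on $[0,2n]$, and $s(a) \leq 2a\, s(1)$ for $0 \leq a \leq 1$.
\end{enumerate}

\subsection{The radial profile.} Recall that $F(t) = f(t^2)$. Put $G = -f'$ and $I = [0, R^2 + R/3]$, and note that $(R+1/7)^2 \in I$.

\begin{lemma} \label{profile}
If $|k|$ is small enough in terms of $n$, then $n/3 < R < n$ and
$$ \gamma \leq G \leq \frac1n \quad \mbox{and} \quad |G'| \leq \frac{3}{R}\, G \quad \mbox{on}~I, \qquad G \leq \eta \quad \mbox{on}~[R^2/4, R^2].$$
\end{lemma}
\begin{proof} The equation for $f$ has a regular singular point at $0$ and coefficients that are analytic in $k$. Thus $f$ depends continuously on $k$ in $C^2([0,4n^2])$, and it suffices to prove the estimates for $k=0$ with room to spare. In that case $R=j$ and
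$$ 4P f''(P) + 2n f'(P) + f(P) = 0.$$
The number $j^2$ is the first Dirichlet eigenvalue of the Euclidean unit ball. Cheeger's inequality and the test function $1-|x|^2$ give $n^2/4 \leq j^2 \leq n(n+4)/2 < n^2$. By the product formula and Rayleigh's sum \cite[Chapter 15]{watson},
$$ G(P) = \frac{1}{2n} \prod_{i \geq 1} \left(1 - \frac{P}{b_i}\right), \qquad \sum_{i \geq 1} \frac{1}{b_i} = \frac{1}{2n+4},$$
where $b_i > j^2$ are the squares of the positive zeros of $J_{n/2}$. The function $-G'/G = \sum_i (b_i-P)^{-1}$ is positive and increasing on $[0,b_1)$. By the differential equation, its value at $P = j^2$ is $n/(2j^2) \leq 1/j$. Hence $b_i - j^2 \geq j$ for all $i$, and so $b_i - P \geq (b_i - j^2)/2$ for $P \leq j^2 + j/2$. On $[0, j^2+j/2]$ we conclude that $0 < -G'/G \leq 2/j$ and
$$ \gamma < \frac{e^{-2j-1}}{2n} \leq G(P) \leq \frac{1}{2n} \exp\left(-\frac{P}{2n+4}\right).$$
For $P \geq j^2/4 \geq n^2/16$, the last expression is at most $\eta/(2n)$.
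\end{proof}

In particular $F \geq 1/2$ on $[0,1]$. Next we flatten $F$ near the origin, which has almost no effect on its shape further out. For $0 < a \leq 3/n$, let $u_a = 1$ on $[0,a]$, and let $u_a$ solve the differential equation in \eqref{ode} for $t \geq a$ with $u_a(a) = 1$, $u_a'(a) = 0$. Put $u_0 = F$.

\begin{lemma} \label{plateau}
On $[0,R+1/7]$ the function $u_a$ is nonincreasing and satisfies $|u_a|, |u_a'| \leq 1$. There is $\alpha \in [1,2]$ with $|u_a - \alpha F| \leq (2a)^n$ on $[1,R+1/7]$.
\end{lemma}
\begin{proof} For any solution $w$ of the differential equation, $w^2 + w'^2$ is nonincreasing by (G3). This gives the bounds on $u_a$ and $u_a'$. The case $a=0$ now follows from $G>0$, so let $a>0$. For $t \geq a$ the Wronskian is constant:
$$ s^{n-1}(F u_a' - F' u_a) = -s(a)^{n-1} F'(a) \in [0, a\, s(a)^{n-1}].$$
Thus $u_a/F$ is nondecreasing on $[0,1]$, and $\alpha = u_a(1)/F(1)$ lies in $[1,2]$. The solution $w = u_a - \alpha F$ has $w(1) = 0$, and the Wronskian gives $0 \leq w'(1) \leq 2a (s(a)/s(1))^{n-1} \leq (2a)^n$. Therefore $|w|, |w'| \leq (2a)^n$ on $[1,R+1/7]$, and on this interval $u_a' \leq -2\gamma + (6/n)^n < 0$. On $(a,1]$ we have $(s^{n-1}u_a')' = -s^{n-1}u_a < 0$, so $u_a' \leq 0$ there too.
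\end{proof}

Since $u_a$ is $C^1$ and nonincreasing, Laplacian comparison gives $\LL u_a(d_z) \geq 0$ on $B(z,R+1/7)$ for every $z \in M$.

\subsection{Two points.} Let $d(x_1,x_2) = 2\ell$ with $0 < \ell \leq 1/n$. Let $\zeta$ be the unit speed geodesic with $\zeta(-\ell) = x_1$ and $\zeta(\ell) = x_2$. We push the two points apart and set $z_{\pm} = \zeta(\pm 2\ell)$. Put $\delta = \gamma \ell^2/2$ and choose $a \in [0,3/n]$ with $(2a)^n \leq \delta$. On the ball $B = B(\zeta(0), R+1/8)$ define
$$ V = \frac{u_a(d_{z_+}) + u_a(d_{z_-})}{2} + \delta.$$
Let $U = \max\{V,0\}$ on $B$ and $U = 0$ outside $B$. Then $0 \leq U \leq 1 + \delta$.

\begin{lemma} \label{pair}
The function $U$ is $1$-Lipschitz. If $0 \leq c \leq n^4 \ell^2$, then $\LL(cU) \geq \kappa (cU)^2$ on $M$, and
$$ cU(y) \leq 2n^6 \eta \big((R-t)^+\big)^2 \qquad \mbox{whenever}~t = d(y,\{x_1,x_2\}) \geq R/2.$$
\end{lemma}
\begin{proof} The main step is the inequality
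\begin{equation} \label{gain}
V(y) \leq \alpha f(t^2 + \ell^2) \qquad \mbox{for}~y \in B~\mbox{with}~t \geq R/2.
\end{equation}
Let $P(\tau) = d(y, \zeta(\tau))^2$. For $|\tau| \leq 2\ell$ we have $1 \leq P(\tau) \leq (R+1/7)^2$. By symmetry, assume that $P(-\ell) = t^2$ and $P(\ell) = t^2 + 2q$ with $q \geq 0$. The triangle inequality gives $q \leq 2\ell(t+\ell) \leq \min\{4\ell R, t^2\}$. By (G1), the function $P(\tau) - 2\tau^2/3$ is convex, so outside $[-\ell,\ell]$ it lies above its secant through $\pm \ell$. With $Q = t^2 + 2\ell^2$, this means
$$ P(2\ell) \geq Q + 3q \qquad \mbox{and} \qquad P(-2\ell) \geq Q - q.$$
The interval $[Q-q, Q+3q]$ lies in $I$. By Lemma \ref{profile}, $G$ varies on it by a factor of at most $e^{12q/R} \leq e^{48 \ell} \leq 3$. Hence
$$ f(P(2\ell)) + f(P(-2\ell)) \leq 2f(Q) - \int_Q^{Q+3q} G + \int_{Q-q}^Q G \leq 2f(Q).$$
Lemma \ref{plateau} now gives $V(y) \leq \alpha f(Q) + (2a)^n + \delta \leq \alpha f(Q) + \gamma \ell^2$. Since $G \geq \gamma$ and $\alpha \geq 1$, this implies \eqref{gain}.

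Near $\partial B$ we have $t > R$, so $V<0$ there by \eqref{gain}. Thus $U$ vanishes near $\partial B$ and is $1$-Lipschitz on $M$. On $B$ we have $\LL V \geq \delta$ and $|V| \leq 2$, so
$$ \LL(cV) \geq \frac{c \gamma \ell^2}{2} \geq \frac{\gamma c^2}{2n^4} \geq \kappa (cV)^2.$$
Lemma \ref{max} gives $\LL(cU) \geq \kappa (cU)^2$. Finally, for $t \geq R/2$, \eqref{gain} and Lemma \ref{profile} yield
\[ cU(y) \leq 2 n^4 \eta\, \ell^2 (R^2 - t^2 - \ell^2)^+ \leq \frac{n^4 \eta}{2} \big((R^2-t^2)^+\big)^2 \leq 2n^6 \eta \big((R-t)^+\big)^2. \qedhere \]
\end{proof}

\subsection{Arbitrary sets.} We will need a mean value inequality with a constant independent of $n$. If $\omega_n$ is the volume of the Euclidean unit ball, then
\begin{equation} \label{mean}
\phi^{\pm}(y) \leq \frac{2}{\omega_n r^n} \int_{B(y,r)} \phi^{\pm} dx \qquad \mbox{for}~0<r \leq 1/2.
\end{equation}
To see this, let $H(t) = \int_{\mathbb{S}^{n-1}} \phi^{\pm} J\, d\theta$ in polar coordinates at $y$, and let $H^*(t) = \max_{[0,t]} H$. Integrating $\Delta \phi^{\pm} \geq -\phi^{\pm}$ over $B(y,t)$ and using (G2) gives $H'(t) \geq -2t H^*(t)$ for almost every $t \leq 1$. Hence $H(t) \geq (1-t^2) H^*(t) \geq (1-t^2) H(0)$, which implies \eqref{mean}.

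\begin{proposition} For every nonempty open set $A \subset M$ there is a continuous function $v_A$ such that
\begin{enumerate}
\item[(a)] $\int_A \phi^{\pm} dx \leq \int_M v_A \,d\sigma$ for both signs;
\item[(b)] $v_A \leq 1 - \min\{d_A, 1/n\}^2/(8n)$ on $M$;
\item[(c)] $v_A \leq 2n^6 \eta \big((R-d_A)^+\big)^2$ wherever $d_A \geq R/2$.
\end{enumerate}
\end{proposition}

\begin{proof} Call $x \in A$ \emph{isolated} if $A \cap B(x,1/n)$ has diameter at most $2/n^2$. Choose a maximal set of isolated points $y_1, \dots, y_J$ with mutual distances at least $1/n$ (it may be empty), and put
$$ A_i = A \cap B(y_i, 1/n), \qquad B_i = B(y_i, 1/(2n)), \qquad O = A \setminus \bigcup_{i} A_i.$$
The balls $B_i$ are disjoint, and $A_i \subset \overline{B(y_i, 2/n^2)}$. It follows that $O = A \setminus \bigcup_i \overline{B_i}$, so $O$ is open and misses every $B_i$. By maximality, $O$ contains no isolated point.

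\emph{Points of $O$.} For $x \in O$, choose $x_1, x_2 \in A \cap B(x,1/n)$ at distance $2\ell$ with $n^{-2} < \ell < n^{-1}$. Construct $U$ with $a = 3/n$, which is allowed by the first inequality in \eqref{num}. Since $d(x,z_{\pm}) \leq 2/n$, we have $U = 1+\delta$ on $B(x,1/n)$. Let
$$ c = \frac{1}{1+\delta} \left( 1 - \frac{1}{8n^3}\right) \leq n^4 \ell^2.$$
Then $cU \leq 1 - 1/(8n^3)$ on $M$, with equality on $B(x,1/n)$. Define
$$ w_x = \begin{cases} \max\left\{ cU,\, 1 - d_x^2/(4n) \right\} \qquad &\mbox{on}~B(x,1/n), \\ cU &\mbox{elsewhere.} \end{cases}$$
We have $w_x = cU$ wherever $d_x > 1/(\sqrt{2}\,n)$, so $w_x$ is $1$-Lipschitz. By (G2), $\LL (1 - d_x^2/(4n)) \geq 1/5 \geq \kappa$ on $B(x,1/n)$. Lemmas \ref{max} and \ref{pair} therefore give $\LL w_x \geq \kappa w_x^2$ on $M$. Moreover,
$$ w_x(x) = 1 \qquad \mbox{and} \qquad w_x \leq 1 - \frac{\min\{d_x,1/n\}^2}{8n}.$$

\emph{The clusters.} The set $A_i$ is open and nonempty, so it has positive diameter. Choose two of its points at distance $2\ell_i \geq \diam(A_i)/2$. Then $0 < \ell_i \leq n^{-2}$ and $A_i \subset \overline{B(y_i, 4\ell_i)}$. Let $U_i$ be the function built from this pair with $a=0$. We have $\ell_i^2 U_i \leq 1/2$ on $M$, and $U_i \geq F(1) \geq 1/2$ on $B_i$.

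\emph{The test function.} Set
$$ v_A = \sup \left( \{ w_x : x \in O\} \cup \{ \ell_i^2 U_i : 1 \leq i \leq J \} \right).$$
All the points used in the construction belong to $A$. Every function in the supremum thus satisfies (b), and also (c) by Lemma \ref{pair}. Hence so does $v_A$. By Lemma \ref{max}, $\LL v_A \geq \kappa v_A^2$. Since $v_A = 1$ on $O$ and $v_A \geq \ell_i^2/2$ on $B_i$, Lemma \ref{nodal} gives
\begin{equation} \label{almost}
\int_O \phi^{\pm} dx + \sum_i \frac{\kappa \ell_i^4}{4} \int_{B_i} \phi^{\pm} dx \leq \int_M v_A \,d\sigma.
\end{equation}
By (G2), the volume of $A_i$ is at most $2\omega_n (4\ell_i)^n$. For $y \in A_i$ we have $B(y,1/(4n)) \subset B_i$. Using \eqref{mean}, then $\ell_i \leq n^{-2}$, and then the second inequality in \eqref{num}, we find
$$ \int_{A_i} \phi^{\pm} dx \leq 4 (16 n \ell_i)^n \int_{B_i} \phi^{\pm} dx \leq 4n^8 \left(\frac{16}{n}\right)^n \ell_i^4 \int_{B_i} \phi^{\pm} dx \leq \frac{\kappa \ell_i^4}{4} \int_{B_i} \phi^{\pm} dx.$$
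Inserting this into \eqref{almost} proves (a).
\end{proof}

\subsection{Conclusion.}
\begin{proof}[Proof of Theorem \ref{sharp}] Let $A$ and $C$ be nonempty open sets with $d(A,C) \geq R$. We claim that $v_A + v_C \leq 1$. Fix a point, and let $t$ and $t'$ be its distances to $A$ and $C$. By symmetry, assume that $t \leq t'$. Since $t+t' \geq R$, we have $t' \geq R/2$ and
$$ (R-t')^+ \leq \min\{t,n\} \leq n^2 \min\{t,1/n\}.$$
By (c), the last inequality in \eqref{num}, and (b), at this point
$$ v_C \leq 2n^{10} \eta \min\{t,1/n\}^2 \leq \frac{\min\{t,1/n\}^2}{8n} \leq 1 - v_A.$$
This proves the claim. Since $\sigma$ has mass $m$, (a) gives $\nu_+(A) + \nu_-(C) \leq 1$. The same inequality is trivial if $C$ is empty.

For a nonempty closed set $E$, apply this to $A = \{d_E < \varepsilon\}$ and $C = \{d_E > R + \varepsilon\}$, and let $\varepsilon \to 0$. We obtain $\nu_+(E) \leq \nu_-(\{d_E \leq R\})$. By Strassen's theorem \cite{strassen}, this condition for all closed $E$ is equivalent to the existence of a coupling supported in $\{d(x,y) \leq R\}$. Thus $W_{\infty}(\nu_+,\nu_-) \leq R$.

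On $\mathbb{S}^n$, a zonal harmonic with pole $x$ is a multiple of $F(d_x)$ and does not change sign on $B(x,R)$. The mass within $\varepsilon$ of the pole has to travel at least $R - \varepsilon$, so equality holds.
\end{proof}

\section{Proof of Theorem \ref{rcd}}

Inequality \eqref{basic} can be read as follows: a point $z$ collects one unit of mass of each sign, and at most a fraction $F_+(t)$ of that unit comes from distance $t$ or more. We match the distant mass of one sign with the nearby mass of the other. Duality turns this into a short argument.

\begin{proof} Let $\psi \geq 0$ be continuous. For $0<u<1$ and a nonempty set $A$, the inequality $F_+(d_A(z)) > u$ holds exactly when $B(z,T(u))$ meets $A$. Apply \eqref{basic} to the sets $\{\psi > \tau\}$ and integrate over $\tau > 0$. By Fubini's theorem,
\begin{equation} \label{layer}
\int_X \psi\, \phi^{\pm} dx \leq \int_X \int_0^1 \sup_{B(z,T(u))} \psi \;du \,d\sigma(z).
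\end{equation}
Adding a constant to $\psi$ changes both sides by the same amount, so \eqref{layer} holds for every continuous $\psi$.

Let $p<\infty$, and let $\psi_1, \psi_2$ be continuous with $\psi_1(x) + \psi_2(y) \leq d(x,y)^p$. For every $z$ and $u$,
$$ \sup_{B(z,T(u))} \psi_1 + \sup_{B(z,T(1-u))} \psi_2 \leq \big(T(u) + T(1-u)\big)^p.$$
We use \eqref{layer} for $\psi_1$ and $\phi^+$, and again for $\psi_2$ and $\phi^-$ with $u$ replaced by $1-u$. Adding the two and dividing by $m$ gives
$$ \int_X \psi_1 \,d\nu_+ + \int_X \psi_2 \,d\nu_- \leq \int_0^1 \big(T(u) + T(1-u)\big)^p du.$$
By Kantorovich duality \cite[Theorem 1.3]{villani}, the supremum of the left-hand side is $W_p(\nu_+,\nu_-)^p$. The case $p = \infty$ follows because $W_p \to W_{\infty}$ on a compact space.
\end{proof}

We now justify the three comments made after the theorem. First, as $\lambda \to \infty$ the rescaled $k$ tends to $0$, so $T$ converges uniformly to the inverse of $F_n$. This gives the constant $r_n + o(1)$.

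Second, let $n \geq 4000$ and $k=0$. Suppose that $F(t) + F(t') = 1$ with $t \leq t' \leq j$ and $t+t' > j$. Then $t' > j/2$. By Lemma \ref{profile} and $G(0) = 1/(2n)$, we have $G \geq 1/(4n)$ on $[0,1]$ and
$$ \frac{\min\{t,1\}^2}{4n} \leq 1 - F(t) = F(t') \leq \eta (j^2 - t'^2) \leq 2n\eta t.$$
Since $t < n$ and $8n^3 \eta < 1$, this forces $t<1$, and then $t \leq 8n^2 \eta$. Hence $r_n \leq j + 8n^2 e^{-n/40}$.

Third, take $\phi(x) = \sin x$ on the circle. By reflection symmetry the transport problem reduces to the interval $[\pi/2, 3\pi/2]$, where the monotone coupling is optimal. That coupling sends $\pi - \arccos u$ to $\pi + \arccos(1-u)$, with $u$ uniformly distributed on $[0,1]$. Since $T = \arccos$, the bound is attained for every $p$.

\section{Proof of Theorem \ref{counter}}

The construction places the nodal set at the bottom of a deep potential well. The eigenfunction lives, in the $L^2$ sense, at the rim. Its $L^1$ mass, however, is spread along the slope, and we can make the slope as long as we like while the eigenvalue stays bounded.

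\begin{proof} Let $L \geq b \geq 2$, and equip $[-L,L]$ with the probability measure proportional to
$$ h(x)\,dx, \qquad h(x) = \exp\left( -(b+L)|x| + \frac{x^2}{2} \right).$$
Since $-\log h + x^2/2$ is convex, this is an $\RCD(-1,\infty)$ space. Let $\lambda$ be the first eigenvalue of
$$ -(h\phi')' = \lambda h \phi \quad \mbox{on}~[0,L], \qquad \phi(0) = 0, \quad \phi'(L) = 0,$$
with $\phi > 0$ on $(0,L]$. The odd extension of $\phi$ is an eigenfunction of the weighted interval.

We have $h' \leq -bh$ on $(0,L)$, so
$$ b \int_0^L \phi^2 h \leq -\int_0^L \phi^2 h' \leq 2 \int_0^L \phi \phi' h \leq 2 \sqrt{\lambda} \int_0^L \phi^2 h.$$
Thus $\lambda \geq b^2/4 \geq 1$. On the other hand, $h(L-y)/h(L) = e^{by + y^2/2}$ does not depend on $L$. The test function $(x-L+1)^+$ therefore gives $\lambda \leq \Lambda(b)$, with $\Lambda(b)$ independent of $L$.

Put $m = \int_0^L \phi h$. The equation gives $h\phi'(x) = \lambda \int_x^L \phi h \leq \lambda m$. Since $h'/h \leq -L/2$ on $(0,L/2)$, we get
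$$ \phi(x) h(x) \leq \lambda m \int_0^x \frac{h(x)}{h(y)}\, dy \leq \frac{2\lambda m}{L} \qquad \mbox{for}~0 \leq x \leq L/2.$$
So at least half of $\nu_+$ lies to the right of $L/(4\lambda)$, while $\nu_-$ is supported in $[-L,0]$. Hence
\begin{equation} \label{far}
W_1(\nu_+, \nu_-) \geq \frac{L}{8 \Lambda(b)}.
\end{equation}
Also, $e^{-2L|x|} \leq h(x) \leq e^{-L|x|/2}$, so the second moment of the normalized measure is at most $64/L^2$.

To combine these examples in a single space, take $b_i = i+1$ and $L_i = \max\{b_i, 8i\Lambda(b_i)\}$, and let
$$ X = \left\{ x \in \ell^2(\mathbb{N}) : |x_i| \leq L_i~\mbox{for all}~i \right\}$$
carry the product of the corresponding measures. Since $\sum_i L_i^{-2} < \infty$, this is a probability measure on $X$ with finite second moment. It is the $W_2$-limit of the finite products, viewed as measures on $\ell^2(\mathbb{N})$. These are $\RCD(-1,\infty)$ spaces, and the condition is stable under such limits \cite[\S 6]{ags}. Thus $X$ is an $\RCD(-1,\infty)$ space, and so is the product of all factors but one. The energy on a product of two such spaces is the sum of the partial energies \cite[\S 6]{ags}. The eigenfunction $\phi_i$ of the $i$-th factor is therefore a bounded eigenfunction of $X$, with eigenvalue $\lambda_i \geq b_i^2/4$. The projection onto the $i$-th coordinate is $1$-Lipschitz, so \eqref{far} gives $W_1(\nu_+,\nu_-) \geq i$ for $\phi_i$.
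\end{proof}

\end{document}
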